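# On the sharp mesh condition at corners for discretizations of the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the quasi-optimality constant of the $hp$-FEM for the Helmholtz equation with Robin boundary conditions from above and from below, on arbitrary polygons and arbitrary shape-regular meshes. If $kh/p$ is small and $p\ge c_2\log k$, the constant is equivalent to $1+k^{1/2}\sum_j(kh_j/p^2)^{\pi/\omega_j}$. Here $h_j$ is the mesh size at the vertex with angle $\omega_j$, and the sum omits exactly the vertices for which $\pi/\omega_j$ is an integer. This gives the necessary and sufficient number of geometric refinement layers at each vertex. We also prove two-sided bounds for all $p\ge1$, which determine the constant for the $h$-version of any order.

## 1 Introduction

Time-harmonic waves with wavenumber $k$ in a homogeneous medium satisfy $-\Delta u-k^2u=f$. In a polygon, a finite element discretization with mesh size $h$ and degree $p$ has to cope with two effects:

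(I) errors committed in one place propagate through the domain ("pollution");

(II) the solution is singular at the vertices.

Their joint effect is measured by the quasi-optimality constant $C_{qo}$, the worst ratio of the Galerkin error to the best approximation error. Esterhazy and Melenk [EM, Thm. 4.2] proved that $C_{qo}$ is bounded uniformly in $k$ if

$$kh/p\le c_1,\qquad p\ge c_2\log k,\tag{1.1}$$

and if the mesh has $L\ge c_3p$ layers of geometric refinement at every vertex. Their computations showed hardly any effect of the refinement, and they left open whether it is needed [EM, Rem. 4.4].

We settle this question. Let $\omega_j$ be the interior angles and $h_j$ the mesh size at the $j$-th vertex. For every shape-regular mesh satisfying (1.1), we prove the two-sided estimate

$$C_{qo}\ \sim\ 1+k^{1/2}\sum_{j:\ \pi/\omega_j\notin\mathbb N}\Big(\frac{kh_j}{p^2}\Big)^{\pi/\omega_j}.\tag{1.2}$$

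Heuristically, an unresolved corner acts as a point source of strength $(kh_j/p^2)^{\pi/\omega_j}$. The wave it radiates has an energy norm that is larger by a factor $k^{1/2}$.

**Example 1.1.** Take a quasi-uniform mesh with $kh/p$ small and fixed, and $p\sim\log k$ as in (1.1). Then:

- $C_{qo}\sim1$ on a square or an equilateral triangle;
- $C_{qo}\sim k^{1/2}(\log k)^{-3/2}$ on a regular hexagon;
- $C_{qo}\sim k^{1/2}(\log k)^{-2/3}$ on the L-shaped domain.

In the last case, raising the degree at fixed $kh/p$ restores quasi-optimality exactly when $p\gtrsim k^{3/4}$. Geometric refinement with grading factor $\sigma$ restores it exactly when $L\,|\log\sigma|\ge\frac34\log k-\log p-O(1)$ at the reentrant corner.

### 1.1 Earlier work

Condition (1.1) is due to Melenk and Sauter [MS1, MS2]. It has been extended to piecewise analytic coefficients [BCM], to Gevrey boundaries [GMS], and to rectangular truncation boundaries that permit odd reflection [Ga]. For fixed $p$ and smooth nontrapping problems, $C_{qo}\lesssim1+k(kh)^p$ holds when $k(kh)^{2p}$ is small [DW, GS].

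Closest to our subject is the work of Chaumont-Frelet and Nicaise [CN]. They bound the amplitudes of corner singularities explicitly in $k$, and conclude that for lowest order elements the singularities do not change the pollution effect. Our result agrees with this for $p=1$. It also shows that corners do change the condition for quasi-optimality as soon as $p>2\pi/\omega_j$. We are not aware of earlier lower bounds for the contribution of corners to $C_{qo}$.

### 1.2 Scope of the article

Section 2 proves a local bound for the solution operator. Section 3 describes solutions near a vertex and constructs one that is as singular as this bound allows. Section 4 contains upper and lower approximation estimates. The main result, Theorem 5.2, covers all $p\ge1$, and (1.2) is part of Corollary 5.3.

### 1.3 Some notation

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon with boundary $\Gamma$, vertices $A_j$ and angles $\omega_j\ne\pi$. Put

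$$\lambda_j=\pi/\omega_j>\tfrac12,\qquad \mathcal J=\{j:\lambda_j\notin\mathbb N\},\qquad \Omega_j(R)=\Omega\cap B_R(A_j).$$

Let $\varrho(x)$ be the distance from $x$ to the set of vertices. Fix $s$ with $\frac12<s<\min\{1,\min_j\lambda_j\}$. Fix $d_0\le\frac14$ such that the $\Omega_j(8d_0)$ are disjoint circular sectors whose discs meet no other edges.

We write $\|\cdot\|$ for the $L^2(\Omega)$-norm, $\|\cdot\|_\omega$ for the $L^2(\omega)$-norm, and $\|u\|_{1,k}^2=\|\nabla u\|^2+k^2\|u\|^2$. We assume $k\ge1$; the case $k\ge k_0>0$ follows by dilation. Unless stated otherwise, the constants $C$, $c$ and those in $\lesssim$, $\sim$ depend only on $\Omega$ and on the shape regularity of the mesh.

### 1.4 A model problem

We consider

$$-\Delta u-k^2u=f\ \text{ in }\Omega,\qquad\partial_nu+iku=g\ \text{ on }\Gamma,$$

with the sesquilinear form $B(u,v)=(\nabla u,\nabla v)-k^2(u,v)+ik(u,v)_\Gamma$. This form is bounded in $\|\cdot\|_{1,k}$ uniformly in $k$, and the problem is uniquely solvable for all data in $H^1(\Omega)'$ [EM, Secs. 1.4, 2].

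Let $Sf$ be the solution with $g=0$. The adjoint solution operator is $S^\star f=\overline{S\bar f}$. The form $B^+=B+2k^2(\cdot,\cdot)$ satisfies $\operatorname{Re}B^+(v,v)=\|v\|_{1,k}^2$, and we denote its solution operator by $S^+$.

For a finite-dimensional $V_N\subset H^1(\Omega)$, the Galerkin approximation $u_N\in V_N$ is defined by $B(u-u_N,v)=0$ for all $v\in V_N$. We set

$$E(u)=\min_{v\in V_N}\|u-v\|_{1,k},\qquad C_{qo}=\sup_{u\in H^1(\Omega)\setminus V_N}\frac{\|u-u_N\|_{1,k}}{E(u)}.$$

By density, the supremum is unchanged if $u$ is restricted to solutions with smooth $f$ and edgewise smooth $g$.

## 2 Stability of the continuous problem

We use the classical shift theorem [Gr]. If $v\in H^1$ satisfies $\partial_nv+iv=0$ on the sides of a sector $W$ of opening $\omega_j$, then

$$\|v\|_{H^{1+s}(W\cap B_{d_0})}\lesssim\|\Delta v\|_{W\cap B_{2d_0}}+\|v\|_{W\cap B_{2d_0}}.\tag{2.1}$$

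On discs and half discs the same holds with $H^2$. We apply these estimates in the variable $kx$.

The size of a function near the vertices is measured in the Agmon–Hörmander type norm

$$[u]=\max_j\sup_{R\ge1/k}(kR)^{-1/2}\,k\|u\|_{\Omega_j(R)},\qquad\text{for which}\quad k^{1/2}\|u\|\lesssim[u]\le k\|u\|.$$

Global bounds for $S$ are given in [EM, Sp]. We need the following local one. Its proof uses Morawetz multipliers in the manner of [PV].

**Theorem 2.1.** *If $f$ is supported in $\Omega_j(R)$ with $R\ge1/k$, then $[Sf]\lesssim(R/k)^{1/2}\|f\|$. In particular, $[Sf]\lesssim k^{-1/2}\|f\|$ for all $f\in L^2(\Omega)$.*

*Proof.* Let $u=Sf$ and put

$$M^2=\max_j\sup_{R\ge1/k}\frac1R\int_{\Omega_j(R)}\big(|\nabla u|^2+k^2|u|^2\big),\qquad I=\int_\Omega|f|\,\big(|\nabla u|+k|u|\big).$$

The imaginary part of $B(u,u)=(f,u)$ gives $\|\partial_nu\|_\Gamma^2=k^2\|u\|_\Gamma^2\le I$.

*Step 1: $M^2\lesssim I+\|\partial_Tu\|_\Gamma^2$.* For $R\ge1/k$ let

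$$\varphi=(R^2+|x-A_j|^2)^{1/2},\qquad\psi=R^2\varphi^{-3},\qquad\beta=\tfrac12(\Delta\varphi-\psi).$$

Then $D^2\varphi\ge\psi\,\mathrm{Id}$, $|\nabla\varphi|\le1$, $|\beta|\lesssim k$, $|\nabla\beta|\lesssim k^2$ and $|\Delta\beta|\lesssim\varphi^{-3}$.

Test the equation with $\nabla\varphi\cdot\nabla u+\beta u$ and take real parts. This is legitimate because $u\in H^{1+s}(\Omega)$ with $s>\frac12$, and $u\in H^2$ away from the vertices. The volume terms are

$$\int_\Omega D^2\varphi\,\nabla u\cdot\nabla\bar u-\tfrac12\psi\big(|\nabla u|^2-k^2|u|^2\big)-\tfrac12\Delta\beta\,|u|^2 .$$

The source and boundary terms are $\lesssim I+\|\partial_Tu\|_\Gamma^2$. Summation over dyadic annuli gives $\int\varphi^{-3}|u|^2\lesssim(kR)^{-2}M^2$. Hence

$$\frac1R\int_{\Omega_j(R)}\big(|\nabla u|^2+k^2|u|^2\big)\lesssim I+\|\partial_Tu\|_\Gamma^2+(kR)^{-2}M^2.$$

Using this for $R\ge R_0/k$, we get $M^2\lesssim R_0(I+\|\partial_Tu\|_\Gamma^2)+R_0^{-1}M^2$. A large $R_0$ proves the claim.

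*Step 2: for every $\delta>0$,*

$$\|\partial_Tu\|_\Gamma^2\le\delta M^2+C_\delta\big(I+k^{-1}\|f\|^2\big).$$

Let $0<a\le d_0$. Traces of $H^s$ functions lie in $L^{1/(1-s)}$, so (2.1) and Hölder's inequality give

$$\|\nabla u\|^2_{\Gamma\cap\{\varrho<a/k\}}\lesssim a^{2s-1}\big(M^2+k^{-1}\|f\|^2\big).$$

Now let $e\subset\{x_2=0\}$ be an edge, with $\Omega$ locally above it. Choose a cut-off function $\chi$ supported in $\{\varrho\ge a/(2k)\}$ and in a thin neighborhood of $e$ that meets no other edge. We require $\chi=1$ on $e\cap\{\varrho\ge a/k\}$, $\partial_2\chi=0$ on $e$, and $|\nabla^l\chi|\lesssim\varrho^{-l}$ for $l\le2$.

Then $v=\chi u$ solves $-\Delta v-k^2v=F$ in the upper half plane, with $\partial_2v=ikv$ on its boundary. Dyadic summation gives $\|F\|^2_{\mathbb R^2_+}\lesssim\|f\|^2+C_akM^2$. Take the Fourier transform in $x_1$. For $|\xi|\ge2k$ and $\nu=(\xi^2-k^2)^{1/2}$,

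$$(\nu+ik)\,\hat v(\xi,0)=\int_0^\infty e^{-\nu x_2}\hat F(\xi,x_2)\,dx_2,\qquad|\nu+ik|=|\xi|\le2\nu .$$

Splitting the frequencies at $|\xi|=\Lambda k$ with $\Lambda\ge2$ yields

$$\|\partial_1v\|_e^2\le\Lambda^2k^2\|u\|_\Gamma^2+(\Lambda k)^{-1}\|F\|^2_{\mathbb R^2_+}.$$

Choose $a$ small and then $\Lambda$ large.

The two steps give $M^2\lesssim I+k^{-1}\|f\|^2$. If $f$ is supported in $\Omega_j(R)$, then $I\lesssim R^{1/2}M\|f\|$, so $M\lesssim R^{1/2}\|f\|$. Finally, $[u]\le k^{-1/2}M$. ∎

## 3 $k$-explicit regularity theory

### 3.1 Regularity by decomposition

The first lemma is a version of the frequency splitting of [MS2, EM].

**Lemma 3.1.** *There is $\kappa\ge1$ such that each $f\in L^2(\Omega)$ admits a splitting $Sf=\phi+SF$, where the Fourier transform of $F\in L^2(\mathbb R^2)$ is supported in $B_{\kappa k}$ and*

$$\|F\|_{\mathbb R^2}+k\|\phi\|_{1,k}+k^{1-s}|\nabla\phi|_{H^s(\Omega)}\lesssim\|f\|.$$

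*Proof.* Extend functions by zero. Let $P$ be the Fourier projection onto $B_{\kappa k}$, and let $Hg=g-(Pg)|_\Omega$. Extension by zero is bounded on $H^{1/4}$, so

$$|(Hg,v)|\lesssim(\kappa k)^{-1/4}\|g\|\,\|v\|_{H^{1/4}(\Omega)}\lesssim\kappa^{-1/4}k^{-1}\|g\|\,\|v\|_{1,k}.$$

Thus $T=2k^2S^+H$ has norm at most $\frac12$ on $L^2(\Omega)$ for large $\kappa$.

Put $g=(1-T)^{-1}f$. Since $S=S^++2k^2SS^+$, we have $Sf=Sg-STg=S^+Hg+SPg$. Take $\phi=S^+Hg$ and $F=Pg$. Coercivity gives $k\|\phi\|_{1,k}+\|\Delta\phi\|\lesssim\|f\|$. The $H^s$ bound follows by summing (2.1) and its analogs over patches of size $1/k$. ∎

We call such an $F$ *band-limited*. It satisfies $\|\nabla^lF\|_{\mathbb R^2}\le(\kappa k)^l\|F\|_{\mathbb R^2}$.

### 3.2 Setting and main regularity result

We say that $v\in\mathcal B_\mu(N)$ on a given set if, on that set,

$$|\nabla^mv|\le N\,(k\varrho)^\mu\big(\gamma(k+m/\varrho)\big)^m\qquad\forall m\ge1.$$

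Here $\gamma$ is a sufficiently large constant depending only on $\Omega$.

**Theorem 3.2.** *Let $d_0/k\le d\le d_0$ and let $F$ be band-limited. Let $u\in H^1(\Omega)$ satisfy $-\Delta u-k^2u=F$ in $\Omega_j(4d)$ and $\partial_nu+iku=0$ on $\Gamma\cap B_{4d}(A_j)$. Put $N=[u]+k^{-1}\|F\|_{\mathbb R^2}$.*

*(i) $u\in\mathcal B_s(CN)$ on $\Omega_j(3d)$. If $u=SF$, this holds on all of $\Omega$.*

*(ii) If $F=0$ and $j\in\mathcal J$, then $u-q\in\mathcal B_{\lambda_j}(CN)$ on $\Omega_j(3d)$. Here $q$ is a polynomial in $k(x-A_j)$ of degree $<\lambda_j$ with coefficients $\lesssim N$.*

*(iii) If $F=0$, $j\notin\mathcal J$ and $d=d_0p/k$ with $p\in\mathbb N$, then $\|\nabla^{p+1}u\|_{\Omega_j(2d)}\le(Ck)^pN$.*

### 3.3 Auxiliary results

**Lemma 3.3.** *Let $D_R=\Omega\cap B_R(x_0)$ with $x_0\in\overline\Omega$, and assume that $e=\Gamma\cap B_R(x_0)$ is empty or a chord. Let $-\Delta u-k^2u=F$ in $D_R$ and $\partial_nu+iku=G$ on $e$, with smooth data. For $m\ge0$ and $\Lambda\ge k+(m+1)/R$,*

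$$\|\nabla^mu\|_{D_{R/2}}+\Lambda^{-1}|\nabla^mu(x_0)|\le C(C\Lambda)^m\Big(\|u\|_{D_R}+\sum_{l\le m+2}\big(\Lambda^{-l-2}\|\nabla^lF\|_{D_R}+\Lambda^{-l-3/2}\|\partial_T^lG\|_e\big)\Big).$$

*Proof.* Let $e$ be parallel to the $x_1$-axis. Test with $\chi^2u$, where $|\nabla\chi|\lesssim\Lambda$, and take real parts. The Robin term drops out, and the multiplicative trace inequality gives

$$\|\chi\nabla u\|\lesssim\Lambda\big(\|u\|+\Lambda^{-2}\|F\|+\Lambda^{-3/2}\|G\|\big),$$

with the norms on the right taken over the support of $\chi$.

Apply this to $\partial_1^lu$, $l\le m+1$, on $m+2$ nested discs. This bounds all derivatives of order at most $m+2$ that contain $\partial_2$ at most once. The others follow from $\partial_2^2u=-\partial_1^2u-k^2u-F$. The pointwise bound is Sobolev's inequality on $D_{1/(2\Lambda)}$. ∎

**Lemma 3.4.** *Let $W$ be a sector of opening $\omega_j$, and put $\lambda=\lambda_j$. Let $v\in H^1(W\cap B_{2d_0})$ satisfy $\Delta v+v=0$, $\partial_nv+iv=0$ on the sides, and $\|v\|_{L^2}\le1$. Put $\mu=\lambda$ if $\lambda\notin\mathbb N$, and $\mu=\lambda-\frac12$ otherwise. Then there is a polynomial $q$ of degree $<\lambda$ with bounded coefficients such that, for $r\le d_0$,*

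$$v-q=O(r^\mu),\qquad(\Delta+1)q=O(r^{\mu-2}),\qquad(\partial_n+i)q=O(r^{\mu-1})\ \text{ on the sides}.$$

*Proof.* We use Kondratiev's expansion [Ko] in its pointwise form. Let $\nu>0$ with $\nu\notin\lambda\mathbb N$, and let $w\in H^1$ be bounded, with $\Delta w=O(r^{\nu-2})$ and $\partial_nw=O(r^{\nu-1})$. Then

$$w=\sum_{0\le l\lambda<\nu}a_l\,r^{l\lambda}\cos l\lambda\theta+O(r^\nu),$$

with constants controlled by the data and $\sup|w|$. (The conformal map $\zeta\mapsto\zeta^\lambda$ and even reflection reduce this to the Taylor expansion of a logarithmic potential.)

For $1\le l<\lambda$, the map $q\mapsto(\Delta q,\partial_nq|_{\text{sides}})$ is injective on homogeneous polynomials of degree $l$, because $0<l\omega_j<\pi$. By a dimension count, it is onto the homogeneous polynomial data.

Choose $\nu_*\in(\lambda,\min\{2\lambda,\lceil\lambda\rceil\})$ if $\lambda\notin\mathbb N$, and $\nu_*=\mu$ otherwise. Let $\nu$ run upwards through the positive numbers in $\nu_*-\mathbb N_0$. Suppose $v=q+O(r^{\nu-1})$. At the start this holds with $q=0$, since $v$ is bounded by (2.1). There is a polynomial $\tilde q$ of degree $<\nu$ with

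$$\Delta\tilde q+q=O(r^{\nu-2}),\qquad\partial_n\tilde q+iq=O(r^{\nu-1}).$$

The expansion applied to $v-\tilde q$ gives $v=\tilde q+a_0+O(r^{\min\{\nu,\lambda\}})$. Replace $q$ by $\tilde q+a_0$. This changes $q$ by $O(r^{\nu-1})$, so the last step yields all three assertions. ∎

### 3.4 Proof of Theorem 3.2

*Parts (i) and (ii).* At a point $x$ with $r=\varrho(x)$, apply Lemma 3.3 with $R=c\min\{r,(m+1)/k\}$ and $\Lambda\sim k+(m+1)/r$. Then $\Lambda R\lesssim m+1$.

If $kr\ge d_0/2$, then $\Lambda\lesssim(m+1)k$ and $k\|u\|_{D_R}\lesssim(kr)^{1/2}[u]$. Hence $|\nabla^mu(x)|\le C(C\Lambda)^m(kr)^{1/2}N$, which suffices in this region. A polynomial $q$ as in (ii) also satisfies the required bounds there.

If $kr<d_0/2$, we apply the lemma to $u-q$. In (i) we take $\mu=s$ and $q=u(A_j)$, and use (2.1) and Sobolev's inequality. In (ii) we take $\mu$ and $q$ from Lemma 3.4, in the variable $k(x-A_j)$. In both cases, on $D_R$ and on the chord respectively,

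$$|u-q|+r^2|(\Delta+k^2)q|\lesssim N(kr)^\mu,\qquad r\,|(\partial_n+ik)q|\lesssim N(kr)^\mu .$$

Each derivative of the two polynomial residuals costs a factor $C/r\lesssim\Lambda$. In (i), the source contributes $\Lambda^{-1}\|F\|\lesssim(kr)N\lesssim(kr)^sN$. Hence $|\nabla^m(u-q)(x)|\le C(C\Lambda)^m(kr)^\mu N$.

*Part (iii).* Let $\lambda_j=\nu\in\mathbb N$, so that $\nu\ge2$. The preceding argument applies with $\mu=\nu-\frac12$. It gives $|\nabla^\nu u|=O(r^{-1/2})$ at the vertex and

$$\|\nabla^mu\|_{\Omega_j(3d)}\lesssim p^{\nu+1}k^{m-1}N,\qquad 0\le m\le\nu.\tag{3.1}$$

We now use a device from the theory of Bose gases with delta interactions [Gu]. The reflections in the two sides generate a dihedral group with $\nu$ mirror lines. Let $n_1,\dots,n_\nu$ be their unit normals, pointing away from the sector, and put

$$w=\prod_{l=1}^\nu(\partial_{n_l}+ik)\,u.$$

Let $n_1$ belong to one of the sides. Then $(\partial_{n_1}+ik)u$ vanishes on that side and extends oddly across it. The reflection in that side permutes $n_2,\dots,n_\nu$, so it commutes with the product of the remaining factors. Hence $w$ vanishes on this side, and likewise on the other.

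By repeated odd reflection, $w$ extends to a solution of the Helmholtz equation in the punctured disc. The singularity is removable, since $w$ is odd and $O(r^{-1/2})$. The interior case of Lemma 3.3 and (3.1) give

$$\|\nabla^mw\|_{B_{2d}(A_j)}\lesssim(Ck)^m\,p^{\nu+1}k^{\nu-1}N,\qquad m\le p+1.$$

The forms $Q_0(\xi)=\prod_l n_l\cdot\xi$ and $|\xi|^2$ are coprime. By a dimension count, every form of degree $\nu+1$ equals $aQ_0+b|\xi|^2$ with forms $a$, $b$ of degrees $1$ and $\nu-1$. Using $\Delta u=-k^2u$, we obtain for $m>\nu$

$$\max_{|\alpha|=m}\|\partial^\alpha u\|\lesssim\max_{|\alpha|=m-\nu}\|\partial^\alpha w\|+\sum_{l=1}^\nu k^l\max_{|\alpha|=m-l}\|\partial^\alpha u\|,$$

with all norms over $\Omega_j(2d)$. Induction starting from (3.1) proves (iii). ∎

### 3.5 A solution with a corner singularity

The lower bounds require an exact solution in the infinite wedge. We construct it by the Sommerfeld–Malyuzhinets method [ON]. Write $\zeta=x_1+ix_2=re^{i\theta}$.

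**Lemma 3.5.** *Let $j\in\mathcal J$, $\lambda=\lambda_j$ and $\alpha=\omega_j/2$. There is a solution $U$ of $\Delta U+U=0$ in $\{|\theta|<\alpha\}$, with $\partial_nU+iU=0$ on the sides, that has the following properties.*

*(i) $|U|+|\nabla U|\lesssim r^{-1/2}$ for $r\ge d_0$.*

*(ii) For some $c_\lambda\neq0$ and $\Psi=c_\lambda r^\lambda\sin\lambda\theta$, we have $|\nabla^m(U-\Psi)|\lesssim r^{\lambda+1/2}(C(1+m/r))^m$ for all $m\ge0$.*

*(iii) $|\partial_\zeta^mU|\ge c^m\,m!\,r^{\lambda-m}$ for $m>\lambda+1$ and $r\le cm$.*

*Proof.* Define

$$H(w)=\int_{\operatorname{Re}\xi=1/2}\frac{e^{-\xi(w-i\pi/2)}}{2i\,\xi\cos(\pi\xi/2)\sin(\alpha\xi)}\,d\xi,\qquad-\alpha<\operatorname{Im}w<\pi+\alpha,$$

where the line is oriented upwards. This function is holomorphic, and it is $O(e^{-\operatorname{Re}w/2})$ in closed substrips. For $\operatorname{Re}w>0$ and $0<\operatorname{Im}w<\pi$, summing residues gives

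$$H(w-i\alpha)-H(w+i\alpha)=-4\sum_{l\text{ odd}}\frac{e^{-lw}}{l}=2\log\tanh\frac w2 .$$

By this relation, $e^H$ extends meromorphically to $\mathbb C$, with poles on the imaginary axis only. Let $w_l$ be its poles with $|\operatorname{Im}w_l|\le3\pi$, counted with multiplicity, and put

$$a(w)=e^{-\lambda w}e^{H(w)}\prod_l\big(1-e^{-2\lambda(w-w_l)}\big).$$

The product is $2i\alpha$-periodic, and $e^{2i\lambda\alpha}=-1$. So $a$ is holomorphic near the half strip $\{\operatorname{Re}w\ge0,\ |\operatorname{Im}w|\le3\pi\}$, and there

$$a(w)=e^{-\lambda w}\big(1+O(e^{-\operatorname{Re}w/2})\big),\tag{3.2}$$

$$(\cosh w+1)\,a(w-i\alpha)+(\cosh w-1)\,a(w+i\alpha)=0.\tag{3.3}$$

Let $\mathcal C$ be the polygonal path $\infty-i\pi\to-i\pi\to i\pi\to\infty+i\pi$. For $|\theta|<2\pi$ put

$$\mathcal I_a(r,\theta)=\frac1{2\pi i}\int_{\mathcal C}e^{r\sinh w}a(w-i\theta)\,dw,\qquad U(r,\theta)=\mathcal I_a(r,\theta)-\mathcal I_a(r,-\theta).$$

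Integration by parts shows that $r^{-1}\partial_\theta$ inserts the factor $i\cosh w$ into the integral $\mathcal I_a$. Hence

$$\partial_\zeta\mathcal I_a=\tfrac12\mathcal I_{e^wa},\qquad\partial_{\bar\zeta}\mathcal I_a=-\tfrac12\mathcal I_{e^{-w}a},$$

and so $\Delta U+U=0$. Equation (3.3) gives the boundary condition at $\theta=\alpha$. Since $U$ is odd in $\theta$, it also holds at $\theta=-\alpha$.

(i) The vertical part of $\mathcal C$ contributes $O(r^{-1/2})$ by stationary phase. The horizontal parts contribute $O(r^{-1})$.

(ii) By Schläfli's formula, $\mathcal I_{e^{-\lambda w}}=J_\lambda(r)e^{i\lambda\theta}$. For $r\le1$, we treat the remainder in (3.2) by moving the vertical part of $\mathcal C$ to $\operatorname{Re}w=\log(1/r)$. This shows $U-\Psi=O(r^{\lambda+1/2})$, a bound that is trivial for $r\ge1$. It holds in the larger sector $|\theta|<2\pi$, where $(\Delta+1)(U-\Psi)=-\Psi$. The interior case of Lemma 3.3, with $R=c\min\{r,m+1\}$, gives the derivative bounds.

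(iii) Put $\nu=m-\lambda>1$ and $X(\nu)=\int_0^\infty e^{-r\sinh y+\nu y}dy$. The differentiation rules and (3.2) give

$$2^m\partial_\zeta^mU=\frac{\sin\pi\nu}{\pi}e^{-i\nu\theta}X(\nu)+O\big(1+X(\nu-\tfrac12)\big),$$

and $|\sin\pi\nu|=|\sin\pi\lambda|>0$. For any $Y>0$ we have $X(\nu-\frac12)\le e^{-Y/2}X(\nu)+Ye^{\nu Y}$. For $r\le\nu$, integrating over $\nu/r\le e^y\le2\nu/r$ gives $X(\nu)\ge(\nu/(er))^\nu\log2$. If $Y$ is chosen large and then $r/\nu$ small, the error is at most half the main term. Since $\nu\sim m$, (iii) follows. ∎

## 4 Approximation with piecewise polynomials

Let $\mathcal T$ be a conforming, shape-regular triangulation with element diameters $h_K\le h$. Let $V_N$ be the space of continuous piecewise polynomials of degree $p\ge1$, and put

$$E_K(u)=\min_{q\in\mathcal P_p}\|\nabla(u-q)\|_K .$$

Let $h_j$ be the largest diameter of an element containing $A_j$. By shape regularity, $h_K\lesssim\operatorname{dist}(K,A_j)$ whenever $A_j\notin K$.

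### 4.1 Localization and elementwise estimates

The next lemma is due to Veeser [Ve] for fixed $p$ and to Vohralík [Vo] uniformly in $p$. We include a short proof in two dimensions, along the lines of [BPS].

**Lemma 4.1.** *If $kh\le p$, then $E(u)^2\sim\sum_KE_K(u)^2$ for all $u\in H^1(\Omega)$.*

*Proof.* The lower bound for $E(u)$ is trivial. By [Me], there is an operator $\Pi:H^1(\Omega)\to V_N$ with

$$(p/h)\|w-\Pi w\|+\|\nabla\Pi w\|\lesssim\|\nabla w\|.$$

It therefore suffices to find $v\in V_N$ with $\|\nabla(u-v)\|^2\lesssim\sum_KE_K(u)^2$, and then to use $v+\Pi(u-v)$.

We need two facts about the reference triangle $\hat K$, whose edges we parametrize over $(0,1)$.

- The squared norm of $H^{1/2}(\partial\hat K)$ is equivalent to the sum of the squared edge norms and of the integrals $\int_0^1|g_e-g_{e'}|^2\,dy/y$, for edges $e,e'$ meeting at $y=0$ [Gr].
- Continuous, edgewise $\mathcal P_p$ boundary data have an extension in $\mathcal P_p$ that is bounded from $H^{1/2}(\partial\hat K)$ to $H^1(\hat K)$, uniformly in $p$ [BCMP].

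Let $\pi_K$ realize $E_K(u)$, with $\int_K(u-\pi_K)=0$. Fix a node $a$, let $K_1,\dots,K_n$ be the surrounding elements in order, and put $\epsilon_a^2=\sum_iE_{K_i}(u)^2$. On the edge $e_i=K_i\cap K_{i+1}$, parametrized from $a$, let $J_i=\pi_{K_{i+1}}-\pi_{K_i}$. The trace theorem for $u-\pi_{K_i}$ gives $\|J_i\|_{H^{1/2}}\lesssim\epsilon_a$. At an interior node it also gives $\int_0^1|\sum_iJ_i|^2dy/y\lesssim\epsilon_a^2$.

Let $b=T_{p+1}-T_{p-1}$, where the $T_m$ are the Chebyshev polynomials of $(0,1)$. Put $g_i=(1-y)J_i-c_ib$, with $c_i$ chosen so that $g_i\in\mathcal P_p$. We have

$$\Big|\sum_m a_mT_m\Big|_{H^{1/2}}^2\sim\sum_m m|a_m|^2,\qquad\int_0^1\frac{|b|^2}{y(1-y)}\,dy\lesssim1 .$$

Thus $|c_i|\sqrt p\lesssim\epsilon_a$. So the $g_i$ inherit both bounds from the $J_i$, and $\int_0^1|g_i|^2dy/(1-y)\lesssim\epsilon_a^2$.

On $K_i$, prescribe $g_1+\dots+g_{i-1}$ on both edges through $a$, and zero on the third edge. If $a$ is interior, prescribe $-g_n$ instead on the edge $e_n$ of $K_n$. Extending these data gives a piecewise $\mathcal P_p$ function $w_a$ with jumps $g_i$ and broken gradient norm $\lesssim\epsilon_a$.

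The jumps contributed by the two end points of an edge add up to the jump of $(\pi_K)_K$. Indeed, the multiples of $b$ cancel because the sum has degree at most $p$. Hence $v=\pi_K-\sum_aw_a$ on $K$ defines the required function. ∎

The following weighted estimate is of the type studied in [BS, FKX]. We need its dependence on $m$.

**Lemma 4.2.** *Let $\delta_K(x)$ be the distance from $x$ to the vertices of $K$. For $0\le m\le p$,*

$$E_K(v)\lesssim\min_{q\in\mathcal P_{p-1}^2}\|\nabla v-q\|_K,\qquad\min_{q\in\mathcal P_{p-1}}\|w-q\|_K\le(C/p)^m\big\|(h_K\delta_K)^{m/2}\nabla^mw\big\|_K.$$

*In particular,*

$$E_K(v)\lesssim(Ch_K/p)^m\|\nabla^{m+1}v\|_K,\qquad E_K(v)\lesssim(h_K/p)^s|\nabla v|_{H^s(K)}.\tag{4.1}$$

*Proof.* The regularized Poincaré operator of [CM] on $\hat K$ is bounded from $(L^2)^2$ to $H^1$. It maps $\mathcal P_{p-1}^2$ to $\mathcal P_p$, and $\nabla v$ to $v-\text{const}$. This gives the first inequality.

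Let $b_i$ be the barycentric coordinates, and let $\partial_{il}$ be the derivative along the edge vector joining vertices $i$ and $l$. For the weight $W=\prod b_i^{n_i}$, consider the operator

$$-W^{-1}\sum_{i<l}\partial_{il}\big(b_ib_lW\partial_{il}\,\cdot\,\big).$$

It has the eigenvalue $n(n+\sum n_i+2)$ on the $W$-orthogonal polynomials of degree $n$ [DX, BS]. So if $w\perp_W\mathcal P_{n-1}$, then

$$n\Big(n+\sum n_i+2\Big)\int_KW|w|^2\le\sum_{i<l}\int_KWb_ib_l\,|\partial_{il}w|^2 .$$

Moreover, integration by parts shows that $\partial_{il}w\perp\mathcal P_{n-2}$ for the weight $Wb_ib_l$.

Apply this $m$ times to $w-q$, where $q$ is the $L^2(K)$-projection of $w$ onto $\mathcal P_{p-1}$. At the last level, orthogonality allows us to drop $q$. The accumulated factor is $\prod_{l<m}(p-l)(p+l+2)\ge(p^2/e)^m$. Since $\sum_{i<l}b_ib_l\lesssim\delta_K/h_K$, the second inequality follows. The fractional estimate in (4.1) follows by interpolation. ∎

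**Lemma 4.3.** *Let $\mu>\frac12$ and $D=\max\{1,\operatorname{diam}\Omega\}$. There are $c,t>0$, also depending on $\mu$, such that the following holds if $kh/p\le c$ and $v\in\mathcal B_\mu(1)$ on $K$.*

*(i) If $K$ contains a vertex of $\Omega$, then $E_K(v)\lesssim(kh_K/p^2)^\mu$.*

*(ii) If $r_K=\min_K\varrho$ satisfies $0<kr_K\le Dp$, then*

$$E_K(v)\lesssim(kr_K)^\mu\,\frac{h_K}{r_K}\Big(\frac{th_K}{th_K+r_K}\Big)^p.$$

*Proof.* (i) Put $r_i=4^ih_K/p^2$. Mollifying the indicator functions of $\{\varrho<2r_i\}$ with a Gevrey kernel gives a partition of unity $(\psi_i)_{i\ge0}$ with $|\nabla^l\psi_i|\le(Cl^2/r_i)^l$. Here $\psi_0$ is supported in $\{\varrho\le3r_0\}$, and $\psi_i$ in $\{r_{i-1}\le\varrho\le3r_i\}$ for $i\ge1$. Only indices with $2^{i-1}\le p$ occur on $K$, and these satisfy $i\le p$.

We have $\|\psi_0\nabla v\|_K\lesssim(kr_0)^\mu$. For $i\ge1$, Leibniz's rule gives

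$$\|\nabla^i(\psi_i\nabla v)\|_K\lesssim(kr_i)^\mu(1+kr_i)\big(C(k+i^2/r_i)\big)^i.$$

Since $\delta_K\lesssim\varrho$ on $K$, Lemma 4.2 with $m=i$ yields

$$E_K(v)\lesssim(kr_0)^\mu\Big(1+\sum_{i\ge1}4^{i(\mu+1)}\big(C(kh/p+i^22^{-i})\big)^i\Big).$$

The series is bounded if $kh/p$ is small.

(ii) For $m\le p$, (4.1) gives

$$E_K(v)\lesssim(kr_K)^\mu\,\frac{p\,h_K}{r_K}\Big(\frac{Ckh_K}{p}+\frac{Cm\,h_K}{p\,r_K}\Big)^m.$$

For $m=p$, the last factor is at most $(Ch_K/r_K)^p$. For $m=\lfloor\epsilon p\rfloor$ with $\epsilon$ and $c$ small, it is at most $e^{-m}$. The factor $p$ is absorbed by adjusting the constants. Finally, $\min\{Ch_K/r_K,e^{-\epsilon/2}\}\le th_K/(th_K+r_K)$ for large $t$. ∎

For a vertex $A_j$, write $r_K=\operatorname{dist}(K,A_j)$ and define

$$G_j(\mu,t)^2=\sum_{K:\ 0<kr_K\le p}(kr_K)^{2\mu}\,\frac{h_K^2}{r_K^2}\Big(\frac{th_K}{th_K+r_K}\Big)^{2p}.\tag{4.2}$$

For fixed $t$ and $\mu\notin\mathbb N$, there is $b>0$ such that

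$$G_j(\mu,t)\lesssim(kh)^\mu e^{-bp}+\mathbf 1_{\{p<\mu\}}(kh/p)^p .\tag{4.3}$$

This remains true if the sum is extended to $kr_K\le Dp$.

To see (4.3), group the elements into dyadic shells $r_K\sim r$. On each shell $\sum h_K^2/r_K^2\lesssim1$, and the last bracket in (4.2) is at most $\min\{q,th/r\}$ with a fixed $q<1$. The shells with $r\le2th$ contribute $\lesssim(kh)^{2\mu}q^{2p}$. The other shells form a geometric series, dominated by its first term if $p>\mu$ and by its last term if $p<\mu$.

### 4.2 Lower bounds

Part (i) of the next lemma is a form of the sharpness result of [BG].

**Lemma 4.4.** *(i) If $j\in\mathcal J$ and $A_j\in K$, then $E_K(r^{\lambda_j}\sin\lambda_j\theta)\gtrsim(h_K/p^2)^{\lambda_j}$ in polar coordinates at $A_j$.*

*(ii) Let $\Delta z+k^2z=0$ in $K$, let $kh_K\le p/2$, and let $x_K$ be the incenter of $K$. Then*

$$E_K(z)\ge\frac{(ch_K)^{p+1}}{(p+1)!}\,\big|\partial_\zeta^{p+1}z(x_K)\big|.$$

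*Proof.* (i) Put $\lambda=\lambda_j$. The element contains a sector of radius $ch_K$ and opening $c$ with apex $A_j$. On each ray, the gradient of the function is $r^{\lambda-1}$ times a constant vector of length $\lambda$. The gradient of a polynomial in $\mathcal P_p$ is a polynomial in $r$ of degree at most $p-1$. Now use Müntz's distance formula:

$$\min_{q\in\mathcal P_{p-1}}\int_0^1|r^{\lambda-1}-q|^2\,r\,dr=\frac1{2\lambda}\prod_{i=1}^p\Big(\frac{i-\lambda}{i+\lambda}\Big)^2\gtrsim p^{-4\lambda}.$$

(ii) Put $m=p+1$ and use polar coordinates at $x_K$. On the inscribed disc, the $m$-th angular mode of $z$ is $aJ_m(kr)e^{im\theta}$, where $a(k/2)^m=\partial_\zeta^mz(x_K)$. Polynomials of degree $p$ contain no such mode, and different modes have orthogonal gradients. So $E_K(z)$ is at least the $L^2$-norm of $m\,a\,r^{-1}J_m(kr)$ on that disc. The product formula for $J_m$ gives $J_m(y)\ge2^{-m}(y/2)^m/m!$ for $0\le y\le m/2$, and (ii) follows. ∎

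### 4.3 Approximation of Helmholtz solutions

For a constant $t_+\ge1$, put

$$\varepsilon=(kh/p)^s,\qquad\tau=(t_+kh/p)^p,\qquad\vartheta=\sum_{j\in\mathcal J}\Big\{(kh_j/p^2)^{\lambda_j}+G_j(\lambda_j,t_+)\Big\}.$$

If $t_+kh/p\le\frac12$, then (4.3) and $s>\frac12$ imply

$$p^{1/2}(\tau+\vartheta)\lesssim\varepsilon.\tag{4.4}$$

**Proposition 4.5.** *There are $t_+$ and $c>0$ such that, for $kh/p\le c$ and all $f\in L^2(\Omega)$,*

$$E(Sf)\lesssim\varepsilon k^{-1}\|f\|+(k^{1/2}\tau+\vartheta)\,[Sf].$$

*Proof.* By Lemma 4.1, it suffices to bound $(\sum_KE_K^2)^{1/2}$, which we call the error. Lemma 4.3 and (4.3) show the following: a function in $\mathcal B_s(N)$ on a set of elements with $k\min_K\varrho\le Dp$ has error $\lesssim\varepsilon p^{-1/2}N$ on that set.

Write $Sf=\phi+z$ with $z=SF$, as in Lemma 3.1. By (4.1), the error of $\phi$ is $\lesssim\varepsilon k^{-1}\|f\|$. Also $[\phi]\lesssim k^{-1}\|f\|$.

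*Case $p>k$.* By Theorems 2.1 and 3.2(i), $z\in\mathcal B_s(Ck^{-1/2}\|f\|)$ on $\Omega$. Its error is therefore $\lesssim\varepsilon k^{-1}\|f\|$.

*Case $p\le k$.* Put $d=d_0p/k$. Then $h\le d$ if $c\le d_0$.

Cover $\{\varrho\ge d\}$ by discs of radius comparable to $d$ with bounded overlap. Lemma 3.3 with $\Lambda\sim k$ gives

$$\|\nabla^{p+1}z\|_{\{\varrho\ge d\}}\le(Ck)^p\big(k\|z\|+k^{-1}\|f\|\big).$$

By (4.1), the error of $z$ on the elements contained in this region is $\lesssim k^{1/2}\tau[Sf]+\tau k^{-1}\|f\|$, provided $t_+$ is large.

Every other element lies in some $\overline{\Omega_j(2d)}$. There we split $z=z'+z''$ with $z'=S(\mathbf 1_{\Omega_j(4d)}F)$. Theorem 2.1 with $R=p/k$ gives

$$[z']\lesssim p^{1/2}k^{-1}\|f\|,\qquad[z'']\lesssim[Sf]+p^{1/2}k^{-1}\|f\|.$$

By Theorem 3.2(i), the error of $z'$ on these elements is $\lesssim\varepsilon k^{-1}\|f\|$.

The function $z''$ solves the homogeneous problem in $\Omega_j(4d)$. If $j\notin\mathcal J$, its error is $\lesssim\tau[z'']$ by Theorem 3.2(iii) and (4.1).

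If $j\in\mathcal J$, take $q$ from Theorem 3.2(ii). By Lemma 4.3, the error of $z''-q$ is $\lesssim\vartheta[z'']$. The error of $q$ vanishes unless $p<\lambda_j$. In that case $kd\lesssim1$, and the error is $\lesssim\tau[z'']$ by (4.1). Estimate (4.4) completes the proof. ∎

## 5 Stability of Galerkin discretizations

### 5.1 Abstract results

Let $\eta=\sup_{f\ne0}E(Sf)/\|f\|$. Schatz's argument gives quasi-optimality when $k\eta$ is small [EM, Lemma 4.1]. The following lemma determines $C_{qo}$ also when $k\eta$ is large. Local bounds for the solution operator are used in a related duality argument in [AGS].

**Lemma 5.1.** *There is $\varepsilon_0>0$, depending only on $\Omega$, with the following property. Suppose that $V_N$ is closed under complex conjugation and that*

$$E(Sf)\le\varepsilon_0\big(k^{-1}\|f\|+[Sf]\big)\qquad\forall f\in L^2(\Omega).\tag{5.1}$$

*Then the Galerkin problem is uniquely solvable, and $C_{qo}\sim1+k\eta$.*

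*Proof.* Let $e\in H^1(\Omega)$ be such that $\ell=B(e,\cdot)$ vanishes on $V_N$, and let $\|\ell\|$ be the norm dual to $\|\cdot\|_{1,k}$. Then $|\ell(w)|\le\|\ell\|E(w)$ for all $w$. We claim that

$$E(e)\sim\|\ell\|.\tag{5.2}$$

Let $g$ be supported in $\Omega_j(R)$ with $R\ge1/k$. By (5.1), Theorem 2.1 and conjugation,

$$|(e,g)|=|\ell(S^\star g)|\lesssim\varepsilon_0(R/k)^{1/2}\|\ell\|\,\|g\|.$$

Hence $[e]\lesssim\varepsilon_0\|\ell\|$.

Define $\phi$ by $B^+(\phi,\cdot)=\ell$. Then $\|\phi\|_{1,k}\sim\|\ell\|$ and $e-\phi=S(2k^2\phi)$. A second use of (5.1) gives

$$E(e-\phi)\le\varepsilon_0\big(2k\|\phi\|+[e]+[\phi]\big)\lesssim\varepsilon_0\|\ell\|.$$

Thus $E(e)\lesssim\|\ell\|$. Conversely, for small $\varepsilon_0$,

$$\|\ell\|\,E(e)\ge\operatorname{Re}\ell(e)\ge\|\phi\|_{1,k}^2-C\varepsilon_0\|\ell\|^2\gtrsim\|\ell\|^2.$$

This proves (5.2).

If $e\in V_N$, then (5.2) gives $\ell=0$ and hence $e=0$. So the Galerkin problem is uniquely solvable. The Galerkin errors are exactly the functions $e$ considered above, and $E(u-u_N)=E(u)$. Therefore $C_{qo}\sim\sup_e\|e\|_{1,k}/\|\ell\|$.

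The identity $\|e\|_{1,k}^2=\operatorname{Re}\ell(e)+2k^2\|e\|^2$ and the continuity of $B$ give $\|e\|_{1,k}\sim\|\ell\|+k\|e\|$. Every bounded antilinear functional vanishing on $V_N$ occurs as some $\ell$. By the Hahn–Banach theorem,

$$\sup_e\frac{\|e\|}{\|\ell\|}=\sup_g\sup_\ell\frac{|\ell(S^\star g)|}{\|\ell\|\,\|g\|}=\eta .\qquad∎$$

### 5.2 Stability of $hp$-FEM

Fix a disc $D_0$ with closure in $\Omega$; constants may depend on it. Let $\underline h$ be the smallest diameter of an element meeting $D_0$. With $G_j$ from (4.2), put

$$Q(t,H)=1+k\Big(\frac{t\,kH}{p}\Big)^p+k^{1/2}\sum_{j\in\mathcal J}\Big\{\Big(\frac{kh_j}{p^2}\Big)^{\lambda_j}+G_j(\lambda_j,t)\Big\}.$$

**Theorem 5.2 (quasi-optimality constant of the $hp$-FEM).** *There are $c_*,t_-,t_+>0$, independent of $k$, $p$ and the mesh size, with the following property. If $k\ge1$, $p\ge1$ and*

$$kh/p\le c_*\,k^{-1/(2p)},\tag{5.3}$$

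*then the Galerkin problem is uniquely solvable, and*

$$Q(t_-,\underline h)\ \lesssim\ C_{qo}\ \lesssim\ Q(t_+,h).$$

*Proof.* By (5.3), $k^{1/2}\tau\le t_+c_*$ and $\varepsilon\le c_*^s$. For small $c_*$, Proposition 4.5 and (4.4) therefore imply (5.1). Hence $C_{qo}\sim1+k\eta$. Proposition 4.5 and Theorem 2.1 give

$$k\eta\lesssim\varepsilon+k\tau+k^{1/2}\vartheta,\tag{5.4}$$

which is the upper bound.

For the lower bound, let $t_-\le t_+$. If $p>k$, then $Q(t_+,h)\lesssim1$ by (4.4), and there is nothing to prove. So let $p\le k$, in which case $h\le c_*$.

*The volume term.* Let $z=\chi e^{ikx_1}$, where $\chi\in C_0^\infty(\Omega)$ equals $1$ near $\overline{D_0}$. Then $z=Sf$ with $\|f\|\lesssim k$. Lemma 4.4(ii) gives $E_K(z)\ge(ckh_K/p)^{p+1}$ on the elements meeting $D_0$. These elements satisfy $\sum h_K^2\gtrsim1$. Therefore, for small $t_-$,

$$k\eta\gtrsim\frac kp\Big(\frac{ck\underline h}{p}\Big)^p\gtrsim k\Big(\frac{t_-k\underline h}{p}\Big)^p .$$

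*The vertex terms.* Fix $j\in\mathcal J$, put $\lambda=\lambda_j$, and place the wedge of Lemma 3.5 at $A_j=0$. Let $z(x)=\chi(|x|)U(kx)$, where $\chi=1$ on $[0,d_0]$ and $\chi=0$ beyond $2d_0$. A radial cut-off preserves the boundary condition. By Lemma 3.5(i), $z=Sf$ with $\|f\|\lesssim k^{1/2}$. Hence

$$k\eta\gtrsim k^{1/2}\Big(\sum_KE_K(z)^2\Big)^{1/2}.\tag{5.5}$$

Let $K\ni A_j$ have diameter $h_j$. Lemma 4.4(i) applies to $\Psi(k\,\cdot)$. By Lemma 3.5(ii), Lemma 4.3(i) applies to $(U-\Psi)(k\,\cdot)$ with $\mu=\lambda+\frac12$. Thus, for small $c_*$,

$$E_K(z)\ge c(kh_j/p^2)^\lambda-C(kh_j/p^2)^{\lambda+1/2}\gtrsim(kh_j/p^2)^\lambda .$$

*The terms $G_j$.* If $p<\lambda$, then $G_j(\lambda,t_-)\lesssim\tau\lesssim k^{-1/2}$ by (4.3) and (5.3). So let $p>\lambda$, and let $\delta>0$ be a small constant.

Elements with $0<kr_K\le\delta p$ lie where $\chi=1$, and Lemma 3.5(iii) applies at $kx_K$ with $m=p+1$. Lemma 4.4(ii) gives

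$$E_K(z)\gtrsim(kr_K)^\lambda\,(ch_K/r_K)^{p+1}.$$

For small $t_-$, the square of the right-hand side dominates the corresponding term in (4.2).

The elements with $\delta p<kr_K\le p$ contribute to $G_j(\lambda,t_-)$ at most

$$Cp^\lambda\big(t_-kh/(\delta p)\big)^p\lesssim\tau\lesssim k^{-1/2},$$

provided $t_-\le\delta/2$. With (5.5), we obtain

$$1+k\eta\gtrsim k^{1/2}\big\{(kh_j/p^2)^\lambda+G_j(\lambda,t_-)\big\}.\qquad∎$$

Below, "quasi-optimal" means that $C_{qo}$ is bounded along the family of discretizations considered.

**Corollary 5.3.**

*(i) There are $c_1,c_2>0$ such that (1.1) implies (1.2) on every shape-regular mesh. On quasi-uniform meshes, $c_2>0$ is arbitrary if $c_1$ is chosen accordingly.*

*(ii) Let the mesh arise from a quasi-uniform one by $L_j\ge0$ layers of geometric refinement at $A_j$ with grading factor $\sigma$, and assume (1.1). Then the method is quasi-optimal if and only if*

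$$L_j\,|\log\sigma|\ \ge\ \frac{\omega_j}{2\pi}\log k-\log\frac{p^2}{kh}-O(1)\qquad\text{for all }j\in\mathcal J.$$

*(iii) Let $p$ be fixed, let $\underline h\sim h$, and assume (5.3). Then $C_{qo}\sim Q(1,h)$, with constants depending on $p$. If the mesh is quasi-uniform, $\mathcal J\neq\emptyset$ and $\lambda=\min_{j\in\mathcal J}\lambda_j$, this reads*

$$C_{qo}\sim1+k(kh)^p+k^{1/2}(kh)^\lambda .$$

*In that case the method is quasi-optimal if and only if $k(kh)^{\min\{p,2\lambda\}}$ is bounded.*

*Proof.* (i) Since $k\le e^{p/c_2}$, a small $c_1$ gives (5.3) and $k\tau\le1$. Take $c_2=1/b$, with $b$ from (4.3). Then

$$k^{1/2}G_j(\lambda_j,t_+)\lesssim p^{\lambda_j}e^{-bp/2}+1\lesssim1 .$$

On quasi-uniform meshes, (4.3) gives $G_j(\lambda_j,t_+)\lesssim(kh_j/p^2)^{\lambda_j}+\tau$ for every $p$, so $c_2$ need not be large.

(ii) Insert $h_j\sim\sigma^{L_j}h$ into (1.2).

(iii) For fixed $p$, changing $t$ changes $Q$ by a bounded factor. The quasi-uniform case follows from (4.3). ∎

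**Remark 5.4.**

1. By (5.4) and Schatz's argument, the theorem of [EM] is recovered, including its constant. The requirement $L\gtrsim p$ made there has the right order when $p\sim\log k$ and $kh/p\sim1$, and it is not needed when $p\gg\log k$. For every $p$ allowed by (1.1), $\log k/|\log\sigma|$ layers suffice. The pure $p$-version with $kh/p\le c_1$ needs no refinement on any polygon.

2. The set $\mathcal J$ is empty exactly for rectangles and for the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and $(\frac\pi2,\frac\pi3,\frac\pi6)$. These are the only polygons on which (1.1) alone implies quasi-optimality.

3. For smooth boundaries, $p\ge1+\epsilon\log k$ suffices for every $\epsilon>0$ [GMS]. This fails on geometric meshes when $\mathcal J\ne\emptyset$, however many layers are used. Such a mesh has an element with $h_K\sim r_K\sim h$, so $G_j(\lambda_j,t_-)\gtrsim(kh)^{\lambda_j}e^{-b'p}$ for some $b'>0$. For $p=\lceil\epsilon\log k\rceil$ and small fixed $kh/p$, Theorem 5.2 then gives $C_{qo}\gtrsim k^{1/2-b'\epsilon}$.

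4. The computations in [EM, Sec. 4.3] show relative errors for particular solutions, whereas $C_{qo}$ is a supremum over all solutions. They do not conflict with (1.2).

5. The two bounds in Theorem 5.2 match in the cases covered by Corollary 5.3. For other growing degrees they may differ by factors $C^p$, because $t_-\ne t_+$. We have not determined the optimal values of these two constants.
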